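\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\be}{\mathbf e}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{Identification and optimal estimation of non-gradient reaction fields from snapshots of stochastic reaction-diffusion systems}
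\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider systems of $d\ge2$ stochastic reaction-diffusion equations on an interval with an unknown reaction field $f\colon\R^d\to\R^d$, which need not be a gradient. For a stochastic ordinary differential equation, the invariant law leaves an infinite-dimensional part of the drift undetermined. We prove that this obstruction disappears for reaction-diffusion systems. Firstly, given the diffusivities, the invariant law determines the noise covariance, and it determines $f$ up to a Killing field of the metric induced by the noise. For additive noise at most an infinitesimal rotation is lost, and nothing is lost unless the invariant law has a rotational symmetry. Secondly, for additive noise we construct an estimator from $N$ discretely sampled profiles, recorded at an arbitrary fixed time step. Under an asymmetry condition it recovers an $\alpha$-regular field at the rate $N^{-\alpha/(2\alpha+4+d)}$, which we show to be minimax optimal. The estimator does not use the order of the profiles. Its analysis rests on integration by parts for the non-explicit invariant law and on Korn's inequality.
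\end{abstract}

\section{Introduction}

Reaction-diffusion models in chemistry and biology usually involve several interacting species. The phenomena they describe, such as oscillations and excitability, arise from reaction terms that are not gradients. The available data often consist of well resolved images taken at long intervals. This article determines what such snapshots reveal about the reaction law. We study the $\R^d$-valued solution of
\begin{equation}\label{eq:spde}
\begin{cases}
dX_t(x)=\big(\Theta\,\partial_x^2X_t(x)+f(X_t(x))\big)\,dt+\sigma(X_t(x))\,dW_t(x),& x\in(0,1),\\
X_t(0)=X_t(1)=0,
\end{cases}
\end{equation}
where $d\geq2$ and $dW$ has $d$ independent space-time white noise components. The matrix $\Theta=\diag(\vt_1,\dots,\vt_d)$ contains the positive diffusivities, $\sigma\colon\R^d\to\R^{d\times d}$ is the noise coefficient, and no parametric form is imposed on $f\colon\R^d\to\R^d$. Stochastic FitzHugh--Nagumo and Ginzburg--Landau systems are examples.

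\medskip
Nonparametric estimation of the reaction term was initiated by Hildebrandt and Trabs \cite{HT} for a scalar equation with additive noise. They regress semigroup-corrected time increments on the state and obtain the rate $T^{-\alpha/(2\alpha+1)}$ on a time horizon $T$. This requires a rapidly vanishing time step, and bounds on the marginal densities are assumed. Small diffusivities and large domains are treated in \cite{GR,Gau,AG}, again for scalar equations and essentially continuous observation in time. For systems, diffusivities and reaction parameters have been estimated in \cite{PFABS,ABJR}.

When the time step is fixed, increments no longer approximate the drift. The nonparametric low-frequency theory for stochastic ordinary differential equations in \cite{GHR,Nickl} relies instead on reversibility. Without reversibility there is a basic obstruction, see e.g.\ \cite{NR}. If $dY=f(Y)\,dt+\sqrt2\,dB$ has the invariant density $\mu$, then adding $v/\mu$ to $f$ preserves $\mu$ for every smooth, compactly supported and divergence-free field $v$. Recent work on recovering dynamics from marginal laws includes \cite{NM,SD}. Liu and Liu \cite{LL} formulate the inverse problem for ergodic measures of ordinary and partial stochastic equations and give sufficient conditions for uniqueness. Closest to our first result is Schlicke \cite{Sch}, who studies the identifiability of \emph{linear} reaction-diffusion systems from the spatial covariance of a snapshot. We are not aware of an identifiability theorem or of convergence rates for nonlinear non-gradient systems observed in this way. Their invariant law is in general neither Gaussian nor given by a Gibbs formula.

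\medskip
Our first result, Theorem \ref{thm:ident}, is a rigidity statement. Suppose that $f$ and $f+b$ produce the same invariant law. Heuristically, the flow of $b$, applied at every point of a random profile, then preserves that law. The profiles are locally Brownian, so the flow has to preserve their quadratic variation and is therefore an isometry of the state space. For normalized additive noise this means
\[
e(b):=\tfrac12\big(Db+Db^\top\big)=0 .
\]
In place of an infinite-dimensional family, at most $d(d-1)/2$ real parameters remain undetermined. For two species this is a single angular velocity.

Our second result makes this quantitative. We use moment equations derived from the generator, an idea of Hansen and Scheinkman \cite{HS}, which are linear in $f$ and exact for every time step. The test functionals are local quadratic variations, designed such that the equations measure the symmetric gradient $e(f)$. Korn's inequality converts this into control of $f$. Theorems \ref{thm:upper} and \ref{thm:lower} show that the minimax rate is
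\[
N^{-\alpha/(2\alpha+4+d)} .
\]
The lower bound allows estimators that see the complete profiles in their correct order. Hence the time order, although it carries the irreversibility of the process, does not improve the rate.

\medskip
Section \ref{sec:model} introduces the assumptions and contains the results on identifiability and on the invariant law. The estimator and the two risk bounds are presented in Section \ref{sec:est}. Proofs are given in Section \ref{sec:proofs}.

We write $B_s$ for the centered open ball of radius $s$ in $\R^d$ and $\be_k$ for the unit vectors. The space of symmetric $d\times d$ matrices is $\mathbb S$, and $\phi:\psi=\sum_{j,k}\phi_{jk}\psi_{jk}$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2((0,1))$, with values in $\R$ or $\R^d$ according to the context. For a random variable, $\|Y\|_p=(\E|Y|^p)^{1/p}$. The relation $\lesssim$ is an inequality up to a constant that does not depend on the sample sizes or on the scale parameters, and $\eqsim$ is the two-sided version.

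\section{Basic assumptions and identifiability}\label{sec:model}

Let $A=\Theta\partial_x^2$ with Dirichlet boundary conditions, let $(S(t))_{t\ge0}$ be its semigroup, and set $E=C_0([0,1];\R^d)$. A solution of \eqref{eq:spde} is an adapted process with paths in $C(\R_+;E)$ such that
\[
X_t=S(t)X_0+\int_0^tS(t-s)f(X_s)\,ds+\int_0^tS(t-s)\sigma(X_s)\,dW_s .
\]
The identifiability theorem needs only the following two conditions.
\begin{itemize}
\item[(F)] The functions $f$ and $\sigma$ are $C^1$. They and their derivatives grow at most polynomially.
\item[(B)] $\sup_{t\ge0}\E\|X_t\|_\infty^p<\infty$ for every $p\geq1$.
\end{itemize}
For the estimation we add two more.
\begin{itemize}
\item[(A)] The noise is additive, with $\sigma\equiv(2\Theta)^{1/2}$.
\item[(M)] $X$ is stationary with marginal law $\pi$. Its transition kernels satisfy, for some $C,c>0$,
\[
\beta_X(t):=\int_E\|P_t(u,\cdot)-\pi\|_{\mathrm{TV}}\,\pi(du)\le Ce^{-ct}.
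\]
\end{itemize}
Every constant invertible diagonal $\sigma$ can be reduced to (A) by rescaling the components. Under (F) and (A), solutions are pathwise unique. Conditions (F), (B) and (M) are the analogues of those in \cite{HT}, and so is the following criterion.

\begin{prop}\label{prop:erg}
Grant (F) and (A). Let $|z|_*=\max_j|z_j|/c_j$ for some weights $c_j>0$, and assume that there are $c,C,k>0$ with
\begin{equation}\label{eq:diss}
\operatorname{sgn}(z_j)f_j(z+z')\le-c|z|_*+C(1+|z'|^k)\qquad\text{whenever }|z_j|=c_j|z|_* .
\end{equation}
Then there is a unique invariant law, and the stationary solution satisfies (B) and (M). The constants depend on $f$ only through those in (F) and \eqref{eq:diss}.
\end{prop}

This covers the FitzHugh--Nagumo field $f(z)=(a_1z_1-a_2z_1^3-a_3z_2,\ a_4z_1-a_5z_2)$ with $a_i>0$, for which one takes $a_5c_2>a_4c_1$. It also covers $f(z)=(1+i\kappa)z-|z|^2z$ on $\mathbb C\cong\R^2$, for any $\kappa\in\R$.

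\subsection{Observation scheme}

For a fixed $\Delta>0$ we observe
\[
X_{t_i}(y_k),\qquad t_i=i\Delta,\quad y_k=k/M,\qquad i=0,\dots,N,\quad k=0,\dots,M,
\]
with $N,M\to\infty$. The linear interpolation of $u\in E$ on the spatial grid is denoted by $u^M$. The matrix $\Theta$ is regarded as known. Some information of this kind is necessary when only $\pi$ is used, since multiplying $(\Theta,f,\sigma\sigma^\top)$ by a constant is a time change.

\subsection{Identifiability from the marginal laws}

The spatial quadratic covariation of a profile is governed by the matrix field
\[
\Sigma(z):=\Big(\frac{(\sigma\sigma^\top)_{jl}(z)}{\vt_j+\vt_l}\Big)_{1\le j,l\le d},
\]
which equals the identity under (A).

\begin{thm}\label{thm:ident}
Let $X$ and $\tilde X$ solve \eqref{eq:spde} with the same $\Theta$ and with coefficients $(f,\sigma)$ and $(\tilde f,\tilde\sigma)$, both satisfying (F) and (B). Assume that $X_t$ and $\tilde X_t$ have the same law for every $t$ in an open interval. Fix such a $t$, and let $\mathcal S\subset\R^d$ be the closure of the union of the supports of $X_t(x)$, $x\in(0,1)$. Then $b:=\tilde f-f$ satisfies $b(0)=0$, and on $\mathcal S$ we have
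\begin{equation}\label{eq:killing}
\tilde\sigma\tilde\sigma^\top=\sigma\sigma^\top,\qquad Db\,\Sigma+\Sigma\,Db^\top=(b\cdot\nabla)\Sigma .
\end{equation}
\end{thm}

Where $\Sigma$ is invertible, the second equation says that $b$ is a Killing field of the Riemannian metric $\Sigma^{-1}$. The theorem applies to stationary as well as transient dynamics, and the noise may be degenerate.

\begin{cor}\label{cor:ident}
Suppose that two stationary solutions satisfying (F), (B) and (A) have the same marginal law $\pi$. Then $\tilde f(z)=f(z)+Qz$ on $\R^d$ for a skew-symmetric matrix $Q$, and $\pi$ is invariant under $u\mapsto e^{sQ}u$ for all $s\in\R$. In particular, $\pi$ determines $f$ whenever $\E[X_0(x)X_0(x)^\top]$ has $d$ distinct eigenvalues for some $x$.
\end{cor}

The exceptional rotations cannot be removed, even with time-ordered data.

\begin{ex}\label{ex:rot}
In the situation of Proposition \ref{prop:erg}, let $\vt_1=\dots=\vt_d$ and let $f$ commute with the rotations $e^{sQ}$. By uniqueness, $\pi$ is invariant under these rotations. Hence $\tilde X_t=e^{tQ}X_t$ is a stationary solution with reaction field $f(z)+Qz$ and the same marginal law. If $e^{\Delta Q}=I$, then $\tilde X_{t_i}=X_{t_i}$ for all $i$.
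\end{ex}

\subsection{Local structure of the invariant law}

From now on we grant (F), (B), (A) and (M), and we write $u:=X_1\sim\pi$. Let $\mathcal C$ be the class of $U\in C^1(E)$ for which $U$ and $DU$ grow at most polynomially. For $\xi\in C_c^\infty((0,1);\R^d)$, let $\partial_\xi$ be the derivative in direction $\xi$ and set
\[
I_\xi(u):=-\langle u,\xi''\rangle,\qquad \partial_\xi^*U:=I_\xi U-\partial_\xi U .
\]
For $f=0$, the law $\pi$ is that of a standard Brownian bridge and $\E\,\partial_\xi^*U(u)=0$. The next result bounds the defect in this identity for general $f$.

\begin{prop}\label{prop:ibp}
For each such $\xi$ there is a random variable $\gamma_\xi$ with
\[
\E\,\partial_\xi^*U(u)=-\E[\gamma_\xi U(u)]\quad\text{for all }U\in\mathcal C,\qquad
\|\gamma_\xi\|_p\lesssim\|\xi\|^{3/4}\|\xi'\|^{1/4}\quad\text{for all }p<\infty .
\]
\end{prop}

Integration by parts formulas for invariant measures are known, see Da Prato and Debussche \cite{DD}, and our proof uses the shift coupling of Wang \cite{Wang}. What we need in addition is the separation of the Gaussian term $I_\xi$ from a remainder that is small for sharply localized $\xi$. One consequence is a pair of interior density bounds of the type assumed in \cite{HT}.

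\begin{prop}\label{prop:dens}
For $x\in[\frac14,\frac34]$, the vector $u(x)$ has a continuous density $\rho_x$. Uniformly in such $x$, and for every $p\in(d,\infty)$ and $s>0$,
\[
\|\rho_x\|_\infty+\|\nabla\rho_x\|_{L^p(\R^d)}\lesssim1,\qquad \inf_{B_s}\rho_x\gtrsim1 .
\]
\end{prop}

\section{Nonparametric estimation of the reaction field}\label{sec:est}

We estimate $f$ on a fixed ball $\cA=B_R$. Fix $\alpha>1+d/2$ and $m>1+d/2$, and let $\cH$ be the Hilbert space of vector fields with
\[
\|g\|_\cH:=\big\|(1+|z|^2)^{-m/2}g\big\|_{H^\alpha(\R^d)}<\infty .
\]
Sobolev's embedding gives $|g(z)|+|Dg(z)|\lesssim\|g\|_\cH(1+|z|)^m$, so $f\in\cH$ implies (F). The space $\cH$ contains all polynomials of degree less than $m-d/2$. In particular, it contains the rigid fields
\[
\cR:=\{z\mapsto Qz+c:\ Q^\top=-Q,\ c\in\R^d\}.
\]

\subsection{Test functionals}

Fix probability densities $\omega\in C_c^\infty((\frac13,\frac23))$ and $\kappa\in C_c^\infty((-1,0))$, and a function $\eta\in C_c^\infty((0,1))$ with $\|\eta'\|=1$. For $0<\eps<1/12$ and $x\in[\frac13,\frac23]$, put
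\begin{gather*}
\kappa_x=\eps^{-1}\kappa\Big(\frac{\cdot-x}{\eps}\Big),\qquad
\eta_x=\eps^{1/2}\eta\Big(\frac{\cdot-x}{\eps}\Big),\qquad \zeta_x=-\eta_x'',\\
v_x=\int\kappa_x(y)u(y)\,dy,\qquad w_x=\int\zeta_x(y)u(y)\,dy .
\end{gather*}
Thus $v_x\in\R^d$ is a local average to the left of $x$, and $w_x\in\R^d$ is a normalized second difference to the right of $x$. For $\phi\in C_c^3(\R^d;\mathbb S)$ and $\psi\in C_c^3(\R^d)$ we define
\[
\Phi_{\eps,\phi}(u)=\int\omega(x)\,\phi(v_x):(w_xw_x^\top-I)\,dx,\qquad
\Psi_{\eps,\psi}(u)=\int\omega(x)\,\psi(v_x)\,dx .
\]
The generator of \eqref{eq:spde} with reaction field $g$ is $L_g=L_0+\nabla_g$, where $\nabla_g\Phi(u):=D\Phi(u)[g\circ u]$. On a function $\varphi(v_x,w_x)$, the operator $L_0$ acts as
\begin{equation}\label{eq:L0}
L_0\varphi=\sum_{j=1}^d\vt_j\Big(\langle u_j,\kappa_x''\rangle\partial_{v_j}+\|\kappa_x\|^2\partial_{v_j}^2+\langle u_j,\zeta_x''\rangle\partial_{w_j}+\|\zeta_x\|^2\partial_{w_j}^2\Big)\varphi .
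\end{equation}
There are no mixed derivatives because $\kappa_x$ and $\zeta_x$ have disjoint supports. All these expressions make sense for any continuous profile. It\^o's formula and stationarity give
\begin{equation}\label{eq:moment}
\E L_f\Phi_{\eps,\phi}(u)=\E L_f\Psi_{\eps,\psi}(u)=0 .
\end{equation}

Set $\rho:=\int\omega(x)\rho_x\,dx$. We will show that $\E\nabla_b\Phi_{\eps,\phi}(u)$ is close to $2\int\rho\,\phi:e(b)$. Hence the functionals $\Phi$ detect everything except rigid fields, and the functionals $\Psi$ are used for those. To this end, fix functions $\psi_i\in C_c^\infty(\cA)$, $i\geq1$, with dense span in $L^2(\cA)$ and with $\sum_i\|\psi_i\|_{C^3}^2<\infty$. Define
\[
\mathfrak s(f)^2:=\min_{r\in\cR,\ \|r\|_{L^2(\cA)}=1}\ \sum_{i\ge1}\Big(\int\rho\; r\cdot\nabla\psi_i\Big)^2 .
\]
Since rigid fields are divergence-free, $\mathfrak s(f)>0$ is equivalent to the following asymmetry condition.
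\begin{itemize}
\item[(S)] No nonzero $r\in\cR$ satisfies $r\cdot\nabla\rho=0$ almost everywhere on $\cA$.
\end{itemize}
This is a property of an observable density. It holds for all large $R$ if the covariance matrix of $\rho$ has distinct eigenvalues. Indeed, a rigid flow preserving $\rho$ fixes the mean and commutes with the covariance, so it is trivial. The fields violating (S) form, together with zero, a finite-dimensional space that decreases in $R$, and this space must therefore become trivial at a finite $R$.

\subsection{Construction and analysis of the estimator}

Let $h=2^{-J}$ and $\ell_0=\lfloor J/2\rfloor$. Take an orthonormal basis $(\phi_\lambda)$ of $L^2(\R^d;\mathbb S)$ consisting of compactly supported $C^3$ tensor-product wavelets. Level $\ell_0$ comprises the scaling functions at scale $2^{-\ell_0}$, and each level $\ell>\ell_0$ comprises the wavelets that refine the resolution to $2^{-\ell}$. Let $\Lambda_\ell$ index the functions of level $\ell$ whose support meets $B_{R+2}$. Set
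\[
\eps_\ell=h2^{-\ell},\qquad \varpi_{\ell_0}=1,\qquad\varpi_\ell=2^{-\ell}\quad(\ell>\ell_0).
\]
We collect the test functionals in the finite vector
\[
\mathbf T:=\Big(\big(\varpi_\ell\Phi_{\eps_\ell,\phi_\lambda}\big)_{\lambda\in\Lambda_\ell,\ \ell_0\le\ell\le J},\ \big(\Psi_{h,\psi_i}\big)_{i\le J}\Big)
\]
and define
\begin{equation}\label{eq:est}
\hat f:=\argmin_{g\in\cH}\Big\{\Big|\frac1N\sum_{i=1}^NL_g\mathbf T(X_{t_i}^M)\Big|^2+h^{2\alpha}\|g\|_\cH^2\Big\}.
\end{equation}
The average in \eqref{eq:est} has the form $\hat{\mathbf z}+\hat{\mathbf B}g$ with a linear operator $\hat{\mathbf B}$. Hence $\hat f=-\hat{\mathbf B}^*(\hat{\mathbf B}\hat{\mathbf B}^*+h^{2\alpha}I)^{-1}\hat{\mathbf z}$ is obtained from a finite linear system.

Fix a bound for $\|f\|_\cH$ and the constants in (B) and (M). For $s_0\geq0$, let $\mathcal F(s_0)$ be the class of all $f$ that obey these bounds and satisfy $\mathfrak s(f)\ge s_0$.

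\begin{thm}\label{thm:upper}
Let $M\ge N^{3/2}$ and $h\eqsim N^{-1/(2\alpha+4+d)}$. For every $s_0>0$ we have, as $N\to\infty$,
\[
\sup_{f\in\mathcal F(s_0)}\E_f\|\hat f-f\|_{L^2(\cA)}\lesssim N^{-\alpha/(2\alpha+4+d)} .
\]
Without the asymmetry condition, $\hat f$ is still consistent modulo rigid fields:
\[
\sup_{f\in\mathcal F(0)}\E_f\dist_{L^2(\cA)}(\hat f-f,\cR)\lesssim h^{1/4}.
\]
Both bounds also hold when the profiles are independent draws from $\pi$.
\end{thm}

The proof has a deterministic and a stochastic part. Put $\mathbf z:=\E L_0\mathbf T(u)$ and $\mathbf Bg:=\E\nabla_g\mathbf T(u)$, so that $\mathbf z+\mathbf Bf=0$ by \eqref{eq:moment}. The deterministic part is a stability estimate for $\mathbf B$.

\begin{prop}\label{prop:stab}
For all sufficiently small $h$ and all $b\in\cH$, uniformly over the respective class,
\begin{align}
\dist_{L^2(\cA)}(b,\cR)&\lesssim|\mathbf Bb|+h^{1/4}\|b\|_\cH&&\text{if }f\in\mathcal F(0),\label{eq:stab0}\\
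\|b\|_{L^2(\cA)}&\lesssim|\mathbf Bb|+h^{\alpha}\|b\|_\cH&&\text{if }f\in\mathcal F(s_0),\ s_0>0.\label{eq:stab1}
\end{align}
\end{prop}

The stochastic part controls the sampling and discretization errors.

\begin{prop}\label{prop:noise}
For $M$ and $h$ as in Theorem \ref{thm:upper}, uniformly over $\mathcal F(0)$,
\[
\E|\hat{\mathbf z}-\mathbf z|^2+\E\|\hat{\mathbf B}-\mathbf B\|_{\mathrm{op}}^2\lesssim\frac1{Nh^{4+d}} .
\]
\end{prop}

The exponent has a simple explanation. A profile stays within a state window of width $h$ over a spatial distance $\eps\eqsim h^2$. At this scale the moment equations measure $e(f)$ with noise variance $\eps^{-3}/N=h^{-6}/N$ per coefficient. Passing from $e(f)$ to $f$ gains a factor $h^2$, and there are about $h^{-d}$ coefficients. Using larger $\eps_\ell$ on the coarser levels avoids a logarithmic loss for $d=2$.

\subsection{Optimality of the rate}

\begin{thm}\label{thm:lower}
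Let the bounds defining $\mathcal F(s_0)$ be sufficiently large, and let $s_0>0$ and the mixing exponent be sufficiently small. Then, as $N\to\infty$,
\[
\inf_{\check f}\sup_{f\in\mathcal F(s_0)}\E_f\dist_{L^2(\cA)}(\check f-f,\cR)\gtrsim N^{-\alpha/(2\alpha+4+d)},
\]
where the infimum extends over all estimators based on the complete profiles $X_{t_0},\dots,X_{t_N}$.
\end{thm}

The perturbations in the proof can be chosen to be gradients or to be divergence-free. Both parts of the reaction field are therefore equally hard to estimate in terms of the rate.

\begin{rem}
The rates are proved for additive noise and known $\alpha$. We do not claim that the exponent $1/4$ in the second bound of Theorem \ref{thm:upper} or the condition $M\geq N^{3/2}$ is sharp.
\end{rem}

\section{Proofs}\label{sec:proofs}

Let $p_r(x,y)$ be the Dirichlet heat kernel of $\partial_x^2$. We use the standard facts
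\begin{equation}\label{eq:heat}
0\le p_r(x,y)\lesssim r^{-1/2},\qquad|\partial_xp_r(x,y)|\lesssim r^{-1}e^{-c(x-y)^2/r},\qquad\int_0^\infty p_r(x,y)\,dr=x\wedge y-xy .
\end{equation}
Under (A), let $\P^f_{u_0}$ be the law on a time interval $[0,t]$ of the solution started at $u_0$, and let $G_n=\{\sup_{s\le t}\|X_s\|_\infty\le n\}$. On $G_n$ we may replace $f$ by a bounded field. Girsanov's theorem and the Cauchy--Schwarz inequality then give, for every event $\Gamma$,
\begin{equation}\label{eq:girs}
\P^0_{u_0}(\Gamma\cap G_n)^2\le C_n\,\P^f_{u_0}(\Gamma),
\end{equation}
where $C_n$ depends only on $\Theta$, $t$ and a local bound for $f$.

\subsection{Proofs for the identifiability results}

The following local linearization is well known for scalar equations, see \cite{PT,FKM}.

\begin{lem}\label{lem:qv}
Grant (F) and (B), and fix $t>0$ and $x\in(0,1)$. As $\delta\downarrow0$, the vector $D_\delta:=\delta^{-1/2}(X_t(x+\delta)-X_t(x))$ is bounded in every $L^p(\P)$. For every bounded continuous $\varphi$,
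\[
\E\big[\varphi(X_t(x))D_\delta D_\delta^\top\big]\to\E\big[\varphi(X_t(x))\Sigma(X_t(x))\big].
\]
\end{lem}

\begin{proof}
Let $\tau=\delta^{1/2}$ and $k_j(r,y)=\delta^{-1/2}(p_{\vt_jr}(x+\delta,y)-p_{\vt_jr}(x,y))$. Write the mild equation on $[t-\tau,t]$. By \eqref{eq:heat}, $\int|k_j(r,y)|\,dy\lesssim(\delta/r)^{1/2}$. The initial value and the drift therefore contribute $O(\delta^{1/4})$ to $D_\delta$ in every $L^p(\P)$.

The semigroup property and \eqref{eq:heat} give
\[
\int_0^\infty\!\!\int_0^1k_jk_l\,dy\,dr=\frac{1-\delta}{\vt_j+\vt_l}.
\]
By the gradient bound in \eqref{eq:heat}, the integral of $k_j^2$ outside $\{r\le\tau,\ |y-x|\le\delta^{1/8}\}$ tends to zero. The field $\sigma(X_s(y))$ is bounded and continuous in every $L^p(\P)$. Hence, by Burkholder's inequality, we may replace $\sigma(X_s(y))$ in the stochastic integral by $\sigma(X_{t-\tau}(x))$, with an error that vanishes in every $L^p(\P)$.

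Given the past up to time $t-\tau$, the resulting vector is centered Gaussian with covariance $\Sigma(X_{t-\tau}(x))+o(1)$. It remains to note that $\varphi(X_t(x))-\varphi(X_{t-\tau}(x))\to0$ in every $L^p(\P)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ident}]
Write $u=X_t$. The left-hand side in Lemma \ref{lem:qv} depends only on the law of $u$. Thus $\Sigma(u(x))=\tilde\Sigma(u(x))$ almost surely for every $x$, and by continuity $\sigma\sigma^\top=\tilde\sigma\tilde\sigma^\top$ on $\mathcal S$.

Let $\Phi(u)=\varphi(\langle u,\xi_1\rangle,\dots,\langle u,\xi_n\rangle)$ with $\xi_i\in C_c^\infty((0,1);\R^d)$ and a smooth $\varphi$ whose derivatives grow at most polynomially. By It\^o's formula, the derivative of $s\mapsto\E\Phi(X_s)=\E\Phi(\tilde X_s)$ at $t$ is the expectation of either generator applied to $\Phi$. The terms containing $\Theta$ agree. So do the second-order terms, because $u(y)\in\mathcal S$ almost surely for every $y$. Therefore $\E\nabla_b\Phi(u)=0$. Letting the $\xi_i$ approach point evaluations and approximating $\varphi$, we obtain
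\begin{equation}\label{eq:div}
\sum_{i=1}^n\E\big[\nabla_i\varphi(u(x_1),\dots,u(x_n))\cdot b(u(x_i))\big]=0
\end{equation}
for all $x_i\in(0,1)$ and all $\varphi\in C^1((\R^d)^n)$ with polynomially growing gradient. In particular $\E\, b(u(x))=0$, and $x\downarrow0$ gives $b(0)=0$.

For $\phi\in C_c^\infty(\R^d;\mathbb S)$, apply \eqref{eq:div} to $\phi(u(x)):(D_\delta D_\delta^\top-\Sigma(u(x)))$. With all coefficients evaluated at $u(x)$ unless indicated otherwise, this gives
\[
0=\E\big[(b\cdot\nabla)\phi:(D_\delta D_\delta^\top-\Sigma)\big]
+\E\Big[\phi:\Big(2\,\frac{b(u(x+\delta))-b(u(x))}{\sqrt\delta}D_\delta^\top-(b\cdot\nabla)\Sigma\Big)\Big].
\]
The difference quotient equals $Db(u(x))D_\delta+o(1)$ in $L^2(\P)$. By Lemma \ref{lem:qv}, the first expectation tends to zero and the second tends to
\[
\E\big[\phi:\big(Db\,\Sigma+\Sigma\,Db^\top-(b\cdot\nabla)\Sigma\big)\big].
\]
Since $\phi$ and $x$ are arbitrary, \eqref{eq:killing} follows.
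\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ident}]
By \eqref{eq:girs} and the nondegeneracy of the Gaussian solution, $\mathcal S=\R^d$. Since $\Sigma=I$, we have $e(b)=0$. The identity
\begin{equation}\label{eq:second}
\partial_j\partial_kb_i=\partial_je(b)_{ik}+\partial_ke(b)_{ij}-\partial_ie(b)_{jk}
\end{equation}
shows that $b$ is affine. Together with $b(0)=0$, this gives $b(z)=Qz$ with $Q$ skew-symmetric. By \eqref{eq:div}, the map $s\mapsto\E\varphi(e^{sQ}u(x_1),\dots,e^{sQ}u(x_n))$ has derivative zero, so $\pi$ is invariant under the rotations. Consequently $Q$ commutes with $\E[u(x)u(x)^\top]$. A skew-symmetric matrix that commutes with a symmetric matrix with distinct eigenvalues is zero.
\end{proof}

\subsection{Proofs for the invariant law}

In this and the next subsection, $u=X_1$. The symbol $\cM$ denotes a nonnegative random variable, changing from line to line, with $\|\cM\|_p\lesssim1$ for all $p<\infty$.

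\begin{proof}[Proof of Proposition \ref{prop:ibp}]
Put $\xi_s=S(1-s)\xi$ and $\zeta_s=-\xi_s''$ for $s\in[0,1]$. Assume first that $f$ and $Df$ are bounded. The process $X^\lambda_s=X_s+\lambda s\xi_s$ solves \eqref{eq:spde} with the same initial value and with $dW_s$ replaced by $dW_s+k_s^\lambda\,ds$, where
\[
k^\lambda_s=\sigma^{-1}\big(\lambda\xi_s-2\lambda sA\xi_s+f(X_s)-f(X_s^\lambda)\big).
\]
Let $Z^\lambda$ be the stochastic exponential of $-\int_0^1\langle k^\lambda_s,dW_s\rangle$. For a bounded Lipschitz functional $G$ on $C([0,1];E)$, Girsanov's theorem gives $\E[G(X^\lambda)Z^\lambda]=\E G(X)$. The processes $k^\lambda/\lambda$ are uniformly bounded and converge as $\lambda\to0$. Using $-2\sigma^{-1}A\xi_s=\sigma\zeta_s$, we obtain
\begin{equation}\label{eq:shift}
\lim_{\lambda\to0}\frac{\E[G(X^\lambda)-G(X)]}\lambda=\E[G(X)\mathcal I],\qquad
\mathcal I=\int_0^1\big\langle s\sigma\zeta_s+\sigma^{-1}(\xi_s-sDf(X_s)\xi_s),dW_s\big\rangle .
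\end{equation}

For general $f$, take $G(X)=U(X_1)\chi(\sup_s\|X_s\|_\infty/n)$, where $\chi$ is Lipschitz, equals one on $[0,1]$ and vanishes on $[2,\infty)$. Both sides of \eqref{eq:shift} then involve $f$ only on a ball, so the identity remains valid. The cutoff contributes $O(1/n)$ to the difference quotient. Letting $n\to\infty$ gives $\E\,\partial_\xi U(u)=\E[U(u)\mathcal I]$.

Since $\zeta_s=S(1-s)\zeta_1$, the mild equation on $[s,1]$ yields
\[
I_\xi(u)=\langle X_s,\zeta_s\rangle+\int_s^1\langle\zeta_r,f(X_r)\,dr+\sigma\,dW_r\rangle .
\]
Averaging over $s\in[0,1]$ shows that $\mathcal I=I_\xi(u)+\gamma_\xi$ with
\[
\gamma_\xi=-\int_0^1\langle\zeta_s,X_s+sf(X_s)\rangle\,ds+\int_0^1\big\langle\sigma^{-1}(\xi_s-sDf(X_s)\xi_s),dW_s\big\rangle .
\]
Spectral calculus gives $\|\zeta_s\|\lesssim(1-s)^{-7/8}\|\xi\|^{3/4}\|\xi'\|^{1/4}$ and $\|\xi_s\|\le\|\xi\|\le\|\xi\|^{3/4}\|\xi'\|^{1/4}$. The bound on $\gamma_\xi$ now follows from (F), (B) and Burkholder's inequality.
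\end{proof}

Consider the mild equation on $[0,1]$. By \eqref{eq:heat}, the initial and drift terms are Lipschitz in space with constant $\cM$. The increments of the Gaussian term have variance at most $|y-y'|$ in each component. Together with Kolmogorov's criterion, this gives
\begin{equation}\label{eq:hold}
\|u(y)-u(y')\|_p\lesssim|y-y'|^{1/2},\qquad\|u\|_{C^{7/15}}\le\cM .
\end{equation}
We call $\xi=\eps^{1/2}\chi((\cdot-x)/\eps)\be_k$ a \emph{bump}, where $\chi\in C_c^\infty((-1,1))$ is taken from a fixed finite set. Since $\int\xi''=0$, \eqref{eq:hold} and Proposition \ref{prop:ibp} imply
\begin{equation}\label{eq:bump}
|I_\xi(u)|\le\cM,\qquad|\gamma_\xi|\le\eps^{3/4}\cM\qquad\text{for every bump }\xi .
\end{equation}
In particular $|w_x|\le\cM$. We also fix $\xi^k=\chi_0\be_k$, where $\chi_0\in C_c^\infty((0,1))$ equals one on $[\frac14,\frac34]$.

\begin{proof}[Proof of Proposition \ref{prop:dens}]
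We begin with a standard principle, cf.\ \cite{BC}. Let $Y$ and $\Xi$ be $\R^n$-valued with $|Y|+|\Xi|\le\cM$, and suppose that $\E\nabla G(Y)=\E[G(Y)\Xi]$ for all test functions $G$. The distributional gradient of the law of $Y$ is then $-\E[\Xi\,|\,Y=\cdot\,]$ times that law. Hence $Y$ has a density $\mu\in W^{1,1}$ with $|\nabla\mu^{1/p}|^p\le\E[|\Xi|^p\,|\,Y=\cdot\,]\,\mu$. For $p>n$, Morrey's inequality shows that $\mu^{1/p}$ is $(1-n/p)$-H\"older continuous with a bounded constant, and that
\begin{equation}\label{eq:morrey}
\mu(y)\lesssim\E\big[(1+|\Xi|^p)\mathbf 1_{\{|Y-y|\le1\}}\big]\lesssim(1+|y|)^{-k}\qquad\text{for every }k .
\end{equation}
By Proposition \ref{prop:ibp} with the directions $\xi^k$, the principle applies to $Y=u(x)$. This proves the two upper bounds.

For the lower bound, choose $R_0$ with $\pi(\|u\|_\infty\le R_0)\ge1/2$. Let $\|u_0\|_\infty\le R_0$, $z\in B_s$ and $0<\delta\le1$. Under $\P^0_{u_0}$, Gaussian regression on $X_1(x)$ writes the path on $[0,1]$ as a uniformly bounded linear function of $X_1(x)$ plus an independent field whose supremum has bounded expectation. For $n$ large, independently of $\delta$, it follows that
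\[
\P^0_{u_0}\big(|X_1(x)-z|\le\delta,\ G_n\big)\ge\tfrac12\,\P^0_{u_0}\big(|X_1(x)-z|\le\delta\big)\gtrsim\delta^d .
\]
By \eqref{eq:girs}, $\P(|u(x)-z|\le\delta)\gtrsim\delta^{2d}$. Hence $\rho_x\gtrsim\delta^d$ at some point within distance $\delta$ of $z$. H\"older continuity with $p=4d$ gives $\rho_x(z)^{1/p}\ge c\delta^{1/4}-C\delta^{3/4}$, which is positive for a small fixed $\delta$.
\end{proof}

\begin{lem}\label{lem:joint}
For $y\in(x,x+\eps)$, $q\in[2,\infty)$ and $G\in C_c^1(\R^d)$,
\[
\|G(v_x)\|_q\lesssim\|G\|_{L^q},\qquad\|G(v_x)-G(u(y))\|_q\lesssim\eps^{1/2}\|DG\|_{L^q}.
\]
\end{lem}

\begin{proof}
Let $Y=(u(y),\eps^{-1/2}(v_x-u(y)))$, so that $|Y|\le\cM$ by \eqref{eq:hold}. The direction $\xi^k$ shifts $Y$ by $(\be_k,0)$. The bump $\eps^{3/2}\kappa_x\be_k/\int\kappa^2$ shifts it by $(0,\be_k)$. By Proposition \ref{prop:ibp}, \eqref{eq:bump} and \eqref{eq:morrey}, the density of $Y$ at $(z,z')$ is $O((1+|z'|)^{-k})$ for every $k$. Since $v_x=z+\eps^{1/2}z'$ in these coordinates, both claims follow by integrating first over $z$.
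\end{proof}

\subsection{Proofs for the nonparametric estimator}

For $b\in\cH$ and $s\le R+3$, we abbreviate
\[
[b]_{0,s}=\|b\|_{L^2(B_s)}+h^\alpha\|b\|_\cH,\qquad[b]_{1,s}=\|Db\|_{L^2(B_s)}+h^\alpha\|b\|_\cH .
\]
Let $\eps\le h$, $|y-x|\le\eps$ and $s'+\eps^{1/4}\le s$. By \eqref{eq:hold}, $\P(|v_x-u(y)|>\eps^{1/4})\lesssim\eps^k$ for every $k$. Since $\rho_y$ is bounded, the event $\Gamma=\{v_x\in B_{s'}\text{ or }u(y)\in B_{s'}\}$ satisfies
\begin{equation}\label{eq:loc}
\|b(u(y))\mathbf 1_\Gamma\|_2\lesssim[b]_{0,s},\qquad\|Db(u(y))\mathbf 1_\Gamma\|_2\lesssim[b]_{1,s}.
\end{equation}
We fix $q=2+2/d$, so that $H^1(\R^d)\subset L^q(\R^d)$. The next lemma is the quantitative form of Theorem \ref{thm:ident}.

\begin{lem}\label{lem:strain}
Let $\eps\le h$, $s'+\eps^{1/4}\le s\le R+3$ and $\phi\in C_c^3(B_{s'};\mathbb S)$. Then
\begin{align*}
\Big|\E\nabla_b\Phi_{\eps,\phi}(u)-2\int\rho\,\phi:e(b)\Big|\lesssim{}&\big(\eps^{1/4}\|\phi\|_{H^1}+\eps^{3/4}\|\phi\|_{H^2}\big)[b]_{0,s}\\
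&+\eps^{1/2}\min\big(\|\phi\|_{H^1}[b]_{1,s},\ \|\phi\|_{H^2}[b]_{0,s}\big).
\end{align*}
\end{lem}

\begin{proof}
Put $b^\kappa=\int\kappa_x\,b(u)\,dy$ and $b^\zeta=\int\zeta_x\,b(u)\,dy$, and suppress the index $x$ in $v_x$ and $w_x$. Then
\begin{equation}\label{eq:drift}
\nabla_b\Phi_{\eps,\phi}=\int\omega(x)\Big((b^\kappa\cdot\nabla)\phi(v):(ww^\top-I)+2\phi(v):b^\zeta w^\top\Big)\,dx .
\end{equation}
The derivative in the direction $\eta_x\be_j$ annihilates $v$ and $b^\kappa$, and it shifts $w$ by $\be_j$. Moreover, $I_{\eta_x\be_j}=w_j$.

\emph{Step 1: the first term of \eqref{eq:drift}.} Its integrand equals $\sum_{j,k}\partial^*_{\eta_x\be_j}\big(w_k\,(b^\kappa\cdot\nabla)\phi_{jk}(v)\big)$. We use Proposition \ref{prop:ibp}, H\"older's inequality, \eqref{eq:bump}, \eqref{eq:loc} and Lemma \ref{lem:joint}. They bound its expectation by a multiple of
\[
\eps^{3/4}\|D\phi\|_{L^q}[b]_{0,s}\lesssim\eps^{3/4}\|\phi\|_{H^2}[b]_{0,s}.
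\]

\emph{Step 2: the second term.} Proposition \ref{prop:ibp} gives
\[
\E[w_k\phi_{jk}(v)b^\zeta_j]=\int\eta_x(y)\zeta_x(y)\,\E[\phi_{jk}(v)\partial_kb_j(u(y))]\,dy-\E[\gamma_{\eta_x\be_k}\phi_{jk}(v)b_j^\zeta].
\]
Since $\|\zeta_x\|_{L^1}\lesssim\eps^{-1/2}$, the last expectation is $O(\eps^{1/4}\|\phi\|_{H^1}[b]_{0,s})$. The kernel $\eta_x\zeta_x$ is supported in $(x,x+\eps)$, has integral one, and has bounded $L^1$ norm.

\emph{Step 3: replacing $\phi(v)$ by $\phi(u(y))$.} Let $G=\phi_{jk}(v)-\phi_{jk}(u(y))$. By Lemma \ref{lem:joint} and \eqref{eq:loc},
\[
|\E[G\,\partial_kb_j(u(y))]|\lesssim\eps^{1/2}\|\phi\|_{H^1}[b]_{1,s}.
\]
Alternatively, Proposition \ref{prop:ibp} in the direction $\xi^k$ gives
\[
\E[G\,\partial_kb_j(u(y))]=\E\Big[b_j(u(y))\Big(G\,(I_{\xi^k}+\gamma_{\xi^k})-\partial_k\phi_{jk}(v)+\partial_k\phi_{jk}(u(y))\Big)\Big].
\]
By Lemma \ref{lem:joint} and \eqref{eq:loc}, this is at most a multiple of
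\[
\eps^{1/2}\big(\|D\phi\|_{L^q}+\|D^2\phi\|_{L^2}\big)[b]_{0,s}\lesssim\eps^{1/2}\|\phi\|_{H^2}[b]_{0,s}.
\]

\emph{Step 4: the main term.} What remains is
\[
2\int\omega_\eps(y)\,\E[(\phi:Db)(u(y))]\,dy,\qquad\omega_\eps(y):=\int\omega(x)\eta_x(y)\zeta_x(y)\,dx=\omega(y)+O(\eps).
\]
The integration by parts of Step 3 also gives $|\E[(\phi:Db)(u(y))]|\lesssim\|\phi\|_{H^1}[b]_{0,s}$, so $\omega_\eps$ may be replaced by $\omega$. Finally, $\phi:Db=\phi:e(b)$ because $\phi$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $s\in[R+1,R+2]$, and write $[b]_i=[b]_{i,s+h^{1/4}}$.

\emph{Step 1: the symmetric gradient.} Take $\tilde\phi\in C_c^\infty(B_s;\mathbb S)$ with $\|\tilde\phi\|_{H^1}\le1$, and put $\phi=\tilde\phi/(2\rho)$. Proposition \ref{prop:dens} and the embedding $H^1\subset L^q$ give $\|\phi\|_{H^1}\lesssim1$. Let $\phi^{(\ell)}$ be the component of $\phi$ on level $\ell$. The standard direct and inverse estimates for wavelets \cite[Chapter 3]{Cohen} give
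\begin{gather*}
\|\phi^{(\ell)}\|_{H^1}\lesssim1,\qquad\|\phi^{(\ell)}\|_{H^2}\lesssim2^\ell,\\
\sum_{\ell\geq\ell_0}\varpi_\ell^{-2}\|\phi^{(\ell)}\|_{L^2}^2\lesssim1,\qquad\Big\|\phi-\sum_{\ell\le J}\phi^{(\ell)}\Big\|_{L^2}\lesssim h .
\end{gather*}
All these functions are supported in $B_{s+Ch^{1/2}}$, and $Ch^{1/2}+\eps_\ell^{1/4}\le h^{1/4}$ for small $h$. We may therefore apply Lemma \ref{lem:strain} on each level $\ell\le J$.

By the Cauchy--Schwarz inequality, $|\sum_\ell\E\nabla_b\Phi_{\eps_\ell,\phi^{(\ell)}}|\lesssim|\mathbf Bb|$. The error terms satisfy $\sum_\ell(\eps_\ell^{1/4}+\eps_\ell^{3/4}2^\ell)\lesssim h^{1/4}$ and
\[
\sum_{\ell\le J}\eps_\ell^{1/2}\min\big([b]_1,2^\ell[b]_0\big)\le h^{1/2}\sum_{\ell\le J}2^{\ell/4}[b]_0^{3/4}[b]_1^{1/4}\lesssim[b]_0^{3/4}\big(h[b]_1\big)^{1/4}.
\]
The levels above $J$ contribute $O(h[b]_1)$. Since $\int\tilde\phi:e(b)=2\int\rho\,\phi:e(b)$, these estimates bound $\|e(b)\|_{H^{-1}(B_s)}$. Korn's inequality, in the form of Lemma \ref{lem:korn} below, yields
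\begin{equation}\label{eq:main}
\dist_{L^2(B_s)}(b,\cR)\lesssim|\mathbf Bb|+h^{1/4}[b]_0+h[b]_1+[b]_0^{3/4}\big(h[b]_1\big)^{1/4}.
\end{equation}
This proves \eqref{eq:stab0}, because $[b]_0+[b]_1\lesssim\|b\|_\cH$.

\emph{Step 2: the rigid part.} Let $\mathbf B^\Psi$ consist of the last $J$ rows of $\mathbf B$, that is,
\[
(\mathbf B^\Psi g)_i=\int\omega(x)\,\E\Big[\nabla\psi_i(v_x)\cdot\int\kappa_x\,g(u)\,dy\Big]\,dx\qquad\text{with }\eps=h .
\]
By \eqref{eq:loc}, $|\mathbf B^\Psi g|\lesssim[g]_{0,s}$. For $r\in\cR$ we have $\int\kappa_x\,r(u)\,dy=r(v_x)$, and hence by \eqref{eq:hold}
\[
(\mathbf B^\Psi r)_i=\int\rho\;r\cdot\nabla\psi_i+O\big(h^{1/2}\|\psi_i\|_{C^2}\|r\|_{L^2(\cA)}\big).
\]
As $\sum_{i>J}\|\psi_i\|_{C^1}^2\to0$, it follows that $|\mathbf B^\Psi r|\ge\frac12s_0\|r\|_{L^2(\cA)}$ for small $h$.

Now let $r$ be the $L^2(B_s)$-projection of $b$ onto $\cR$. Since $\cR$ is finite-dimensional, $\|r\|_\cH\lesssim\|b\|_\cH$ and $\|r\|_{L^2(B_s)}\lesssim\|r\|_{L^2(\cA)}$. Writing $\mathbf B^\Psi r=\mathbf B^\Psi b-\mathbf B^\Psi(b-r)$, we obtain
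\begin{equation}\label{eq:rigid}
\|b\|_{L^2(B_s)}\lesssim|\mathbf Bb|+\dist_{L^2(B_s)}(b,\cR)+h^\alpha\|b\|_\cH .
\end{equation}

\emph{Step 3: absorption.} Interpolation between $L^2$ and $H^\alpha$ on a ball gives
\[
h[b]_1\lesssim[b]_0^{1-1/\alpha}\big(h^\alpha\|b\|_\cH\big)^{1/\alpha}.
\]
Insert this into \eqref{eq:main} and \eqref{eq:rigid}, and apply Young's inequality. For small $h$, the result is
\[
\|b\|_{L^2(B_s)}\le\tfrac12\|b\|_{L^2(B_{s+h^{1/4}})}+C\big(|\mathbf Bb|+h^\alpha\|b\|_\cH\big),\qquad s\in[R+1,R+2].
\]
Iterate this $n=\lfloor h^{-1/4}\rfloor$ times, starting from $s=R+1$. The remaining term is $O(2^{-n}\|b\|_\cH)=O(h^\alpha\|b\|_\cH)$, which proves \eqref{eq:stab1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:noise}]
Fix a level $\ell$. Write $\eps=\eps_\ell$, $K=2^{\ell d/2}$ and $\boldsymbol\phi=(\phi_\lambda)_{\lambda\in\Lambda_\ell}$, and let $\boldsymbol\Phi=(\Phi_{\eps,\phi_\lambda})_{\lambda\in\Lambda_\ell}$. The supports of the wavelets have bounded overlap, and $2^\ell\eps^{1/2}\le1$. Hence
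\begin{equation}\label{eq:wav}
\eps^{k/2}\sup_z|D^k\boldsymbol\phi(z)|\lesssim K,\qquad k=0,1,2,3 .
\end{equation}

\emph{Step 1: we show that $\|L_0\boldsymbol\Phi(u)\|_4\lesssim K\eps^{-3/2}$.} Let $Y_x=\eps^2L_0[\boldsymbol\phi(v_x):(w_xw_x^\top-I)]$ and $\tilde\eta_x=\eps^2\zeta_x$. Both $\eta_x\be_j$ and $\tilde\eta_x\be_j$ are bumps supported in $(x,x+\eps)$. From \eqref{eq:L0},
\begin{equation}\label{eq:Y}
Y_x=\sum_{j,k}\partial^*_{\eta_x\be_j}\big(w_{x,k}\,\eps^2L_0[\boldsymbol\phi_{jk}(v_x)]\big)-2\sum_j\vt_j\,\partial^*_{\tilde\eta_x\be_j}\big((\boldsymbol\phi(v_x)w_x)_j\big).
\end{equation}
Here, with $\tilde v_{x,j}=\eps^{3/2}\langle u_j,\kappa_x''\rangle$,
\[
\eps^2L_0[\boldsymbol\phi(v_x)]=\sum_j\vt_j\Big(\tilde v_{x,j}\,\eps^{1/2}\partial_j\boldsymbol\phi(v_x)+\eps\,\partial_j^2\boldsymbol\phi(v_x)\textstyle\int\kappa^2\Big),
\]
and $|\tilde v_x|\le\cM$ by \eqref{eq:bump}. Thus $Y_x$ is a sum of a bounded number of terms $\partial^*_\xi U$, with $\xi$ a bump in $(x,x+\eps)$ and
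\[
|U|+|\partial_\xi Y_x|\le K\cM .
\]
Moreover, $Y_x$ depends only on the restriction of $u$ to $(x-\eps,x+\eps)$.

For $x\in(0,2\eps)$, put $x_k=x+2k\eps$ and $G=\sum_k\omega(x_k)Y_{x_k}$. Then $G=\sum_{\iota}\partial^*_{\xi_\iota}U_\iota$ with $O(\eps^{-1})$ terms. Each derivative $\partial_{\xi_\iota}$ acts on a single summand $Y_{x_k}$, so $|\partial_{\xi_\iota}G|\le K\cM$. Proposition \ref{prop:ibp} and \eqref{eq:bump} give
\begin{align*}
\E|G|^4&=\sum_\iota\E\big[U_\iota\cdot\partial_{\xi_\iota}(|G|^2G)\big]-\sum_\iota\E\big[\gamma_{\xi_\iota}|G|^2\,U_\iota\cdot G\big]\\
&\lesssim\eps^{-1}K^2\|G\|_4^2+\eps^{-1/4}K\|G\|_4^3 .
\end{align*}
Hence $\|G\|_4\lesssim K\eps^{-1/2}$. The claim follows from $L_0\boldsymbol\Phi=\eps^{-2}\int_0^{2\eps}G\,dx$.

\emph{Step 2: the other terms.} As functionals of $g\in\cH$, the quantities $g^\kappa$ and $g^\zeta$ in \eqref{eq:drift} have norms at most $\cM$ and $\eps^{-1/2}\cM$. By \eqref{eq:wav}, the Hilbert--Schmidt norm of $g\mapsto\nabla_g\boldsymbol\Phi(u)$ is therefore at most $K\eps^{-1/2}\cM$. Similarly, $L_0\Psi_{h,\psi_i}(u)$ and the norm of $g\mapsto\nabla_g\Psi_{h,\psi_i}(u)$ are at most $h^{-3/2}\|\psi_i\|_{C^2}\cM$.

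Regard $\mathbf G(u)=(L_0\mathbf T(u),\ g\mapsto\nabla_g\mathbf T(u))$ as a Hilbert space valued variable, with the Hilbert--Schmidt norm in the second component. Summing over the levels gives
\begin{equation}\label{eq:sum}
\|\mathbf G(u)\|_4^2\lesssim h^{-3}+\sum_{\ell=\ell_0}^J\varpi_\ell^2\,2^{\ell d}\eps_\ell^{-3}\lesssim h^{-3}\Big(2^{\ell_0(d+3)}+\sum_{\ell\le J}2^{\ell(d+1)}\Big)\lesssim h^{-4-d}.
\end{equation}

\emph{Step 3: averaging in time.} The joint law of $(X_0,X_t)$ and $\pi\otimes\pi$ are at total variation distance $\beta_X(t)$. By the Cauchy--Schwarz inequality, the expected inner product of the centered variables $\mathbf G(X_0)$ and $\mathbf G(X_t)$ is $O(\beta_X(t)^{1/2}\|\mathbf G(u)\|_4^2)$. With (M) and \eqref{eq:sum}, we get
\[
\E\Big|\frac1N\sum_{i=1}^N\mathbf G(X_{t_i})-\E\mathbf G(u)\Big|^2\lesssim\frac1{Nh^{4+d}} .
\]
The same bound holds for independent profiles.

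\emph{Step 4: spatial discretization.} Since $2\alpha+4+d>10$, we have $h^2\gtrsim N^{-1/5}$. By \eqref{eq:hold} and $M\geq N^{3/2}$,
\[
\|u^M-u\|_\infty\le N^{-7/10}\cM\le h^2N^{-1/2}\cM\le\eps N^{-1/2}\cM .
\]
The variables $\eps^{-1/2}v_x$, $\tilde v_x$, $w_x$ and $I_{\tilde\eta_x\be_j}$ are Lipschitz in $\|\cdot\|_\infty$ with constant $O(\eps^{-1/2})$. Together with \eqref{eq:wav} and \eqref{eq:Y}, this gives
\[
|L_0\boldsymbol\Phi(u^M)-L_0\boldsymbol\Phi(u)|\le K\eps^{-5/2}\|u^M-u\|_\infty\cM\le K\eps^{-3/2}N^{-1/2}\cM .
\]
We also have $\|g(u^M)-g(u)\|_\infty\le\|g\|_\cH\|u^M-u\|_\infty\cM$. Hence the operator $g\mapsto\nabla_g\boldsymbol\Phi$ changes by at most $K\eps^{-1}\|u^M-u\|_\infty\cM$ in Hilbert--Schmidt norm. The entries belonging to $\psi_i$ change by at most $h^{-2}\|\psi_i\|_{C^3}\|u^M-u\|_\infty\cM$. Summing as in \eqref{eq:sum}, we obtain $\E|\mathbf G(u^M)-\mathbf G(u)|^2\lesssim(Nh^{4+d})^{-1}$, which completes the proof.
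\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\mathcal E=|\hat{\mathbf z}-\mathbf z|+\|\hat{\mathbf B}-\mathbf B\|_{\mathrm{op}}$. Proposition \ref{prop:noise} gives $\E\,\mathcal E^2\lesssim h^{2\alpha}$. Since $\mathbf z+\mathbf Bf=0$, comparing $\hat f$ with $f$ in \eqref{eq:est} yields
\[
|\hat{\mathbf z}+\hat{\mathbf B}\hat f|+h^\alpha\|\hat f\|_\cH\lesssim\mathcal E+h^\alpha .
\]
Consequently,
\[
|\mathbf B(\hat f-f)|=|\mathbf z+\mathbf B\hat f|\le|\hat{\mathbf z}+\hat{\mathbf B}\hat f|+\mathcal E(1+\|\hat f\|_\cH)\lesssim h^\alpha+h^{-\alpha}\mathcal E^2 .
\]
Thus $\E|\mathbf B(\hat f-f)|\lesssim h^\alpha$ and $\E\|\hat f-f\|_\cH\lesssim1$. Proposition \ref{prop:stab} with $b=\hat f-f$ gives both assertions.
\end{proof}

\subsection{Proof of the lower bound}

Let $f_0(z)=-\mathsf Kz$ with $\mathsf K=\diag(\vt_1,2\vt_2,\dots,d\vt_d)$, and let $S_0$ be the semigroup of $A_0=A-\mathsf K$. The stationary solution for $f_0$ is centered Gaussian with independent components. The $j$-th component has variance $\sum_n2\sin^2(\pi nx)/(\pi^2n^2+j)$ at $x$. The corresponding density $\rho$ is therefore real analytic, and its covariance has distinct eigenvalues. Hence $\mathfrak s(f_0)>0$ for every $R$.

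Fix a nonzero $\chi\in C_c^\infty(B_1;\R^d)$, and let $h=N^{-1/(2\alpha+4+d)}$ and $\nu=c_0h^\alpha$ with $c_0\in(0,1]$. Choose $n\eqsim h^{-d}$ points $z_i$ such that the balls $z_i+B_h$ are disjoint and contained in $\cA$. For $\theta\in\{0,1\}^n$ put
\[
f_\theta=f_0+g_\theta,\qquad g_\theta=\nu\sum_{i=1}^n\theta_i\,(\partial_1^8\chi)\Big(\frac{\cdot-z_i}h\Big).
\]
Then $\|g_\theta\|_\infty\lesssim\nu$ and $\|g_\theta\|_\cH\lesssim1$. Proposition \ref{prop:erg} applies with constants independent of $\theta$ and $h$. We write $\pi_\theta$ and $P^\theta_t$ for the invariant law and the transition kernels, and $\P_\theta$ for the stationary law.

The Kullback--Leibler divergence of the continuously observed paths is of order $\nu^2$ per unit of time. The next lemma shows that discrete observation gains a factor $h^4$. Its proof is a coupling by change of measure in the spirit of \cite{ATW}.

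\begin{lem}\label{lem:kl}
Uniformly in $\theta$,
\[
\KL(\pi_\theta\|\pi_0)\lesssim\nu^2,\qquad\int\KL\big(P^\theta_\Delta(u,\cdot)\,\big\|\,P^0_\Delta(u,\cdot)\big)\,\pi_\theta(du)\lesssim\nu^2h^4 .
\]
\end{lem}

\begin{proof}
Write $g=g_\theta$.

\emph{Step 1: a smaller drift with the same terminal value.} For $t>0$, define the adapted process $\mathsf c$ and its cost $C_t$ by
\[
\mathsf c_r=\int_0^r\frac{S_0(r-s)g(X_s)}{t-s}\,ds\quad(r<t),\qquad C_t=\int_0^t\|\mathsf c_r\|^2\,dr .
\]
For some $\lambda>0$ we have $\|\mathsf c_r\|\lesssim\nu\int_0^\infty e^{-\lambda s}(t-r+s)^{-1}\,ds$. Hence $C_t\lesssim\nu^2$ for every path, uniformly in $t$. Fubini's theorem gives
\[
\int_0^tS_0(t-r)\mathsf c_r\,dr=\int_0^tS_0(t-s)g(X_s)\,ds .
\]
The solution with reaction field $f_\theta$ started at $u$ therefore satisfies
\[
X_t=S_0(t)u+\int_0^tS_0(t-r)\sigma\big(dW_r+\sigma^{-1}\mathsf c_r\,dr\big).
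\]
Girsanov's theorem and the data processing inequality imply
\begin{equation}\label{eq:klc}
\KL\big(P^\theta_t(u,\cdot)\,\big\|\,P^0_t(u,\cdot)\big)\lesssim\E_\theta[C_t\,|\,X_0=u].
\end{equation}
Letting $t\to\infty$ and using lower semicontinuity proves the first claim.

\emph{Step 2: reduction to the Gaussian law.} Take $t=\Delta$. By the first claim and Girsanov's theorem, the stationary path laws on $[0,\Delta]$ satisfy $\KL(\P_\theta\|\P_0)\lesssim\nu^2$. Two densities always obey $p\le2p'+2(\sqrt p-\sqrt{p'})^2$, and the squared Hellinger distance is bounded by the divergence. Since $C_\Delta\lesssim\nu^2$, we get
\[
\E_\theta C_\Delta\lesssim\E_0C_\Delta+\nu^4 .
\]
As $\alpha>2$, we have $\nu^4\le\nu^2h^4$. It remains to prove $\E_0C_\Delta\lesssim\nu^2h^4$.

\emph{Step 3: decorrelation.} For $\mathsf p=(s_1,x)$ and $\mathsf q=(s_2,y)$, let $\mathfrak d=|x-y|+|s_1-s_2|^{1/2}$ and $y^*=y\wedge(1-y)$. Put $\varrho=\frac13\min(\mathfrak d,y^*)$. Choose a smooth function $\xi$ with $\xi(\mathsf q)=1$, supported in $[s_2-\varrho^2,s_2+\varrho^2]\times[y-\varrho,y+\varrho]$, such that $|(\partial_s-\vt_1\partial_x^2+\vt_1)\xi|\lesssim\varrho^{-2}$. Note that $\xi(\mathsf p)=0$.

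Extend the stationary process to all real times. The Wiener integral of $(2\vt_1)^{-1/2}(\partial_s-\vt_1\partial_x^2+\vt_1)\xi$ against the first noise component has variance $O(\varrho^{-1})$. Its covariance with the first component $X^1$ at any point equals the value of $\xi$ at that point. By the Cauchy--Schwarz inequality,
\[
\operatorname{Var}_0\big(X^1(\mathsf q)\,\big|\,X^1(\mathsf p)\big)\gtrsim\varrho .
\]
We have $g=h^8\partial_1^8\tilde g$ with $\|\tilde g\|_\infty\lesssim\nu$. Condition on $X(\mathsf p)$ and on the other components, and integrate by parts eight times against the Gaussian density of $X^1(\mathsf q)$. This gives
\[
\big|\E_0[g(X(\mathsf q))\,|\,X(\mathsf p)]\big|\lesssim\nu\,k(\varrho),\qquad k(\varrho):=(1+\varrho/h^2)^{-4}.
\]
The same holds with $\mathsf p$ and $\mathsf q$ exchanged. Therefore
\begin{equation}\label{eq:cov}
\big|\E_0[g_j(X(\mathsf p))g_j(X(\mathsf q))]\big|\lesssim\nu^2\Big(k(\mathfrak d)+\sqrt{k(x^*)k(y^*)}\Big).
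\end{equation}
Note that $\int k(\mathfrak d)\,d\mathsf q\lesssim h^6$ and $\int_0^1\sqrt{k(x^*)}\,dx\lesssim h^2$.

\emph{Step 4: the expected cost.} Let $\tau=\Delta-r$. Split $\mathsf c_r=\mathsf c'_r+\mathsf c''_r$ according to $s>\Delta-h^4$ and $s\le\Delta-h^4$. The first part satisfies $\|\mathsf c_r'\|\lesssim\nu\log_+(h^4/\tau)$, so its cost is $O(\nu^2h^4)$.

For the second part, the kernel of each component of $S_0(2r-s_1-s_2)$ is $O((r-s_1)^{-1/4}(r-s_2)^{-1/4})$ by \eqref{eq:heat}. Put
\[
a(s)=(\Delta-s)^{-1}(r-s)^{-1/4}\quad\text{for }0\le s<r\wedge(\Delta-h^4),
\]
and $a(s)=0$ otherwise. Expanding the square, and using \eqref{eq:cov} and Schur's test, we obtain
\[
\E_0\|\mathsf c_r''\|^2\lesssim\nu^2h^6\int a^2+\nu^2h^4\Big(\int a\Big)^2\lesssim\nu^2h^6(\tau\vee h^4)^{-3/2}+\nu^2h^4\tau^{-1/2}.
\]
The integral of the right-hand side over $\tau\in(0,\Delta)$ is $O(\nu^2h^4)$. In view of \eqref{eq:klc}, this proves the second claim.
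\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Lemma \ref{lem:kl} and Pinsker's inequality, $\pi_\theta\to\pi_0$ in total variation, uniformly in $\theta$. Hence $\mathfrak s(f_\theta)\ge\mathfrak s(f_0)/2$ for large $N$, and all $f_\theta$ belong to $\mathcal F(s_0)$ under the stated conditions on the class.

By the Markov property and Lemma \ref{lem:kl}, the divergence between the laws of $(X_{t_0},\dots,X_{t_N})$ under $f_\theta$ and under $f_0$ is at most a multiple of
\[
\nu^2+N\nu^2h^4\lesssim c_0^2h^{-d}\lesssim c_0^2n .
\]
The Varshamov--Gilbert lemma provides at least $2^{n/8}$ nonzero vectors $\theta$ which, together with $0$, have pairwise Hamming distance at least $n/8$. Each $g_\theta$ is orthogonal to $\cR$ in $L^2(\cA)$. Distinct hypotheses therefore satisfy
\[
\dist_{L^2(\cA)}(f_\theta-f_{\theta'},\cR)=\|g_\theta-g_{\theta'}\|_{L^2(\cA)}\gtrsim\nu .
\]
For small $c_0$, the divergences are below $1/10$ of the logarithm of the number of hypotheses. Fano's method \cite[Theorem 2.5]{Tsy} then bounds the minimax risk from below by a multiple of $\nu$.
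\end{proof}

\subsection{Further proofs and auxiliary results}

We used the following known form of Korn's inequality, see \cite{ACGK} for $d=3$. For completeness we recall its derivation.

\begin{lem}\label{lem:korn}
Uniformly in $s\in[R+1,R+2]$ and $b\in L^2(B_s;\R^d)$,
\[
\dist_{L^2(B_s)}(b,\cR)\lesssim\|e(b)\|_{H^{-1}(B_s)}.
\]
\end{lem}

\begin{proof}
Ne\v cas' inequality \cite{Necas} states that $\|g\|_{H^k}\lesssim\|g\|_{H^{k-1}}+\|\nabla g\|_{H^{k-1}}$ on a bounded Lipschitz domain, for every integer $k$. Applying it with $k=0$ and $k=-1$, and using \eqref{eq:second}, we get
\[
\|b\|_{L^2}\lesssim\|b\|_{H^{-1}}+\|D^2b\|_{H^{-2}}\lesssim\|b\|_{H^{-1}}+\|e(b)\|_{H^{-1}} .
\]
The embedding $L^2\subset H^{-1}$ is compact, and the kernel of $e$ is $\cR$. The usual compactness argument therefore removes the first term on the orthogonal complement of $\cR$. Uniformity in $s$ follows by dilation.
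\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:erg}]
Let $Z_t=\int_0^tS(t-s)\sigma\,dW_s$. By \cite[Lemma 5.1]{HT}, applied to each component, $\sup_t\E\|Z_t\|_\infty^p<\infty$ for all $p$. The difference $V=X-Z$ solves $\partial_tV=\Theta\partial_x^2V+f(V+Z)$. For $t>0$ this holds classically in the interior, since $f(X)$ is locally H\"older continuous.

If $\bar V(t)=\sup_x|V_t(x)|_*>0$ is attained at $x$ in the coordinate $j$, then $\operatorname{sgn}(V^j_t(x))\,\partial_x^2V^j_t(x)\le0$. Hence \eqref{eq:diss} gives, as in the scalar argument of \cite{HT},
\[
\frac{d^-}{dt}\bar V(t)\le-c'\bar V(t)+C'\big(1+\|Z_t\|_\infty^k\big).
\]
This yields global existence and the Lyapunov bound
\begin{equation}\label{eq:lyap}
\E\big[\|X_t\|_\infty^p\,\big|\,X_0=u_0\big]\lesssim e^{-c'pt}\|u_0\|_\infty^p+1 .
\end{equation}

Next, fix $R_0$ and let $\mu$ be the law of $Z_1$. For $f=0$ and $\|u_0\|_\infty\le R_0$, the law of $X_1$ is a shift of $\mu$ with bounded Cameron--Martin norm. Thus $\mu(\Gamma)\geq1/2$ implies $\P^0_{u_0}(X_1\in\Gamma)\geq c_1>0$. By \eqref{eq:girs} with $n$ large, it also implies $P_1(u_0,\Gamma)\geq c_2>0$. Applying this to $\Gamma$ or to its complement gives
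\[
\|P_1(u_0,\cdot)-P_1(u_0',\cdot)\|_{\mathrm{TV}}\le1-c_2\qquad\text{for }\|u_0\|_\infty,\|u_0'\|_\infty\le R_0 .
\]
Harris' theorem \cite[Theorem 1.5]{HMS} states that a Lyapunov bound and such an overlap on all sublevel sets imply the existence of a unique invariant law $\pi$ with
\[
\|P_t(u_0,\cdot)-\pi\|_{\mathrm{TV}}\le Ce^{-ct}(1+\|u_0\|_\infty).
\]
Here $C$ and $c$ depend only on the constants in those two conditions. Letting $t\to\infty$ in \eqref{eq:lyap} gives (B) for the stationary solution, and integrating the last bound against $\pi$ gives (M).
\end{proof}

\end{document}
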